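\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\DeclareMathOperator{\quot}{\mathsf{Quot}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\baselineskip=17pt

\title[Counting maps by one elementary modification]{Counting maps to hypersurfaces in Grassmannians by one elementary modification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the Marian--Sinha formula for the virtual number of maps from a fixed curve to a hypersurface or complete intersection in a Grassmannian. The torus localization behind the original proof is replaced by a comparison of two Quot schemes of consecutive degrees.
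\end{abstract}

\maketitle

\section{Introduction}

Fix integers $0<r<n$ and a smooth projective curve $C$ of genus $g$ over $\BC$. Degree $d$ maps from $C$ to the Grassmannian $G(r,n)$ form an open subset of the Quot scheme
$$\Q_d=\quot_d(C,G(r,n))$$
of subsheaves $E\subset\CO_C^n$ of rank $r$ and degree $-d$. This scheme has a virtual fundamental class of dimension
$$e=nd-r(n-r)(g-1).$$
We write $\CE\subset \CO^n$ for the universal subsheaf, a vector bundle on $\Q_d\times C$, and $\pi$ for the projection to $\Q_d$. The condition that a point $p\in C$ be sent to a special Schubert variety of codimension $i$ is represented by the class
$$a_i=c_i\big(\CE^\vee|_{\Q_d\times\{p\}}\big),\qquad 1\le i\le r.$$
The top intersections of these classes are known in closed form.

\begin{theorem*}[Vafa--Intriligator formula, \cite{b1,st,mo}]
If $i_1+\dots+i_t=e$, then
$$\int_{[\Q_d]^{vir}}a_{i_1}\cdots a_{i_t}=(-1)^{d(r-1)}\sum_{\zeta}\mathsf e_{i_1}(\zeta)\cdots\mathsf e_{i_t}(\zeta)\left(\frac{n^r}{\prod_i\zeta_i\prod_{i\ne j}(\zeta_i-\zeta_j)}\right)^{g-1},$$
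where $\zeta$ runs over the $r$-element sets of $n$th roots of unity, and the $\mathsf e_i$ are the elementary symmetric functions.
\end{theorem*}

Now take a general hypersurface $X_\ell\subset G(r,n)$ of Pl\"ucker degree $\ell$, and suppose that $d\ell>2g-2$. Line bundles of degree $d\ell$ on $C$ have no higher cohomology, so
$$\BE_\ell=\pi_*\big((\det\CE^\vee)^{\otimes\ell}\big)$$
is a vector bundle, of rank
$$N=d\ell-g+1\ge g.$$
The equation of $X_\ell$ gives a section of $\BE_\ell$. Its zero scheme $\quot_d(C,X_\ell)$ compactifies the space of maps to $X_\ell$ and has virtual dimension $e-N$. By definition, virtual counts of maps to $X_\ell$ with special Schubert conditions at fixed points are integrals of monomials in the $a_i$ over this scheme. Marian and Sinha reduced them to the Vafa--Intriligator formula by the following result, which we reprove.

\begin{theorem}[{\cite[Theorem 1]{ms}}]\label{thm:main}
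For $d\ell>2g-2$ and every monomial $P$ in $a_1,\dots,a_r$ of weighted degree $e-(d\ell-g+1)$,
$$\int_{[\quot_d(C,X_\ell)]^{vir}}P=\frac{(n-\ell)^g\,\ell^{\,d\ell-g+1}}{n^g}\int_{[\Q_d]^{vir}}a_1^{d\ell-g+1}P.$$
\end{theorem}

Our argument treats the $g$ handles of $C$ one at a time. The $j$th handle defines a class $\theta_j\in H^2(\Q_d)$ and contributes a factor $a_1-\ell\theta_j$ to the Euler class of $\BE_\ell$. We show that under the integral $\theta_j$ may be replaced by $a_1/n$, so that each handle contributes $1-\ell/n$. This rule comes from the identity $(1/a)'=-a'/a^2$ for the Chern polynomial $a(t)=1+a_1t+\dots+a_rt^r$ on $\Q_{d+1}$. An elementary modification carries the identity down to $\Q_d$, where just one term on each side survives.

\begin{remark}
The proof in \cite{ms} rests on \cite[Proposition 2]{mo}, which evaluates integrals of the $a_i$ and $\theta_j$ as sums over roots of unity. These sums are then matched with the Vafa--Intriligator formula. The evaluation requires the virtual localization theorem, the equivariant Euler classes of the normal bundles to the fixed loci, intersection theory on products of symmetric powers of $C$, and a summation over all splittings of $d$ into $r$ parts.

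These steps all disappear here. Our Proposition \ref{prop:handle} can be read off from \cite{mo}, and it is its direct proof that is new. The Vafa--Intriligator formula is not used either; it serves only to turn the right side of Theorem \ref{thm:main} into a number. For related calculations, see \cite{o} for GIT quotients in genus zero and \cite{osx} for hyperquot schemes, both by localization. The case $r=1$ of \cite[Proposition 2]{mo} is recovered by wall-crossing in \cite{r}.
\end{remark}

\begin{remark}
The correspondence we use is well known. Its two descriptions in Section \ref{sec:hecke} appear in \cite{mn} for torsion quotients, and in \cite{jl} for quotients of any rank, in derived form. Comparing tautological integrals through a nested moduli space is the method of \cite{egl}. Lemma \ref{lem:segre} is a version, with a moving point on $C$, of the relations of Witten \cite{w} and Siebert--Tian \cite{st} in the quantum cohomology of $G(r,n)$. Bertram \cite{b2} studied that ring through the boundary of the Quot scheme, and the device of passing to large degree also goes back to his work \cite{b1}.
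\end{remark}

\begin{remark}
The extension of Theorem \ref{thm:main} to complete intersections is proved in Section \ref{sec:ci}. Whether the virtual counts are enumerative is a separate question, for which we refer to \cite[Theorem 2]{ms}.
\end{remark}

\section{Virtual fundamental classes}\label{sec:vir}

We need three foundational facts about the virtual classes of $\Q_d$ and of $\quot_d(C,X_\ell)$. The latter class is that of the space of quasimaps to $X_\ell$ with fixed domain \cite[Theorem 7.2.2]{ckm}.

\subsection{Changing the target}
For $d\ell>2g-2$, the inclusion $\iota$ of $\quot_d(C,X_\ell)$ in $\Q_d$ satisfies
\begin{equation}\label{eq:target}
\iota_*[\quot_d(C,X_\ell)]^{vir}=c_{top}(\BE_\ell)\cap[\Q_d]^{vir}
\end{equation}
by \cite[Proposition 6.2.2]{ckm}. For a complete intersection, the same holds with the direct sum of the corresponding bundles.

\subsection{Changing the degree}
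For $p\in C$, the embedding $\tau:\Q_d\to\Q_{d+r}$ given by $E\mapsto E(-p)$ satisfies
\begin{equation}\label{eq:degree}
\tau_*[\Q_d]^{vir}=a_r^{\,n}\cap[\Q_{d+r}]^{vir}
\end{equation}
by \cite[Theorem 2]{mo}. Like \eqref{eq:target}, this is an instance of the functoriality of virtual classes for zero loci \cite{kkp}: the image of $\tau$ is the locus where $\CE\to\CO^n$ vanishes at $p$.

\subsection{Large degree}\label{sec:large}
For all sufficiently large $d$, the scheme $\Q_d$ is irreducible of dimension $e$ \cite{bdw,pr}. Having the expected dimension, it is a local complete intersection \cite[Proposition 2.2.8]{hl}, and $[\Q_d]^{vir}=[\Q_d]$.

\section{Virtual intersection numbers}

\subsection{The count for a hypersurface}
Cohomology is taken with rational coefficients. Let $\eta\in H^2(C)$ be the point class. Choose a basis $\delta_1,\dots,\delta_{2g}$ of $H^1(C)$ whose only nonzero products are $\delta_j\delta_{j+g}=-\delta_{j+g}\delta_j=\eta$ for $1\le j\le g$. On $\Q_d\times C$, write
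\begin{equation}\label{eq:kunneth}
c_i(\CE^\vee)=a_i+\sum_{k=1}^{2g}b_i^k\,\delta_k+f_i\,\eta,
\end{equation}
and set
$$\theta_j=b_1^j\,b_1^{j+g},\qquad 1\le j\le g.$$
Since the $b$ classes are odd, $\theta_j^2=0$.

We begin with the usual Riemann--Roch calculation (cf.\ \cite[Chapter VIII]{acgh}, \cite{ms}), keeping the answer in factored form.

\begin{lemma}\label{lem:euler}
For $d\ell>2g-2$,
$$c_{top}(\BE_\ell)=\ell^N a_1^{N-g}\prod_{j=1}^g(a_1-\ell\theta_j).$$
\end{lemma}

\begin{proof}
We have $f_1=d$ and $\big(\sum_k b_1^k\delta_k\big)^2=-2\eta\sum_j\theta_j$. Grothendieck--Riemann--Roch and $\theta_j^2=0$ give
\begin{align*}
\mathrm{ch}(\BE_\ell)&=\pi_*\big(\exp(\ell c_1(\CE^\vee))\,(1-(g-1)\eta)\big)
=\exp(\ell a_1)\Big(N-\ell^2\sum_{j=1}^g\theta_j\Big)\\
&=(N-g)\exp(\ell a_1)+\sum_{j=1}^g\exp(\ell a_1-\ell^2\theta_j).
\end{align*}
The $N$ exponents in the last line therefore serve as Chern roots.
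\end{proof}

The substance of the theorem is the following rule, proved in Section \ref{sec:handle}.

\begin{proposition}\label{prop:handle}
Fix $1\le j\le g$, and let $A\in H^{2e-2}(\Q_d)$ be a polynomial in $a_1,\dots,a_r$ and the classes $\theta_k$ with $k\ne j$. Then
$$n\int_{[\Q_d]^{vir}}A\,\theta_j=\int_{[\Q_d]^{vir}}A\,a_1.$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:target} and Lemma \ref{lem:euler},
$$\int_{[\quot_d(C,X_\ell)]^{vir}}P=\ell^N\int_{[\Q_d]^{vir}}P\,a_1^{N-g}\prod_{j=1}^g(a_1-\ell\theta_j).$$
For $j=1,\dots,g$ in turn, Proposition \ref{prop:handle} replaces the factor $a_1-\ell\theta_j$ by $(1-\ell/n)\,a_1$.
\end{proof}

\subsection{Elementary modifications}\label{sec:hecke}
In this subsection $d$ is large, so that Section \ref{sec:large} applies to both $\Q_d$ and $\Q_{d+1}$. The universal subsheaf in degree $d+1$ and its classes are marked with a tilde, and pullbacks are left implicit.

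Let $Z\to\Q_d\times C$ be the $\BP^{r-1}$-bundle of one-dimensional quotients of $\CE$, with tautological quotient $\CL$. A point of $Z$ consists of $E\subset \CO_C^n$, a point $z\in C$, and a quotient $E\to\BC_z$. The kernel $\widetilde E$ of this quotient is a point of $\Q_{d+1}$. We thus have morphisms over $C$,
$$\Q_d\times C\longleftarrow Z\longrightarrow\Q_{d+1}\times C.$$
In particular, $\delta_k$ and $\eta$ define classes on $Z$.

To compare the two universal subsheaves, let $\Gamma\subset Z\times C$ be the graph of $Z\to C$. On $Z\times C$ we have $\CE/\widetilde\CE=\CL\otimes\CO_\Gamma$, and hence
$$c(\widetilde\CE^\vee)=c(\CE^\vee)\left(1+\frac{[\Gamma]}{1-c_1(\CL)}\right).$$
The class of $\Gamma$ is pulled back from the diagonal of $C\times C$:
$$[\Gamma]=\eta\otimes1+\sum_{k=1}^g(\delta_{k+g}\otimes\delta_k-\delta_k\otimes\delta_{k+g})+1\otimes\eta.$$
Taking K\"unneth components, we find in $H^*(Z)$ that
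\begin{equation}\label{eq:compare1}
\widetilde a_i\equiv a_i \pmod{\eta},\qquad \widetilde b_i^{\,k}\equiv b_i^k\pmod{\delta_1,\dots,\delta_{2g},\eta},
\end{equation}
and, for the first Chern class,
\begin{equation}\label{eq:compare2}
\widetilde b_1^{\,k}=b_1^k+\delta_{k+g},\qquad \widetilde b_1^{\,k+g}=b_1^{k+g}-\delta_k,\qquad 1\le k\le g.
\end{equation}

Integrals are moved from degree $d+1$ to degree $d$ by the Segre classes $s_m\in H^{2m}(\Q_{d+1}\times C)$, defined by $\sum_m s_m=c(\widetilde\CE^\vee)^{-1}$.

\begin{lemma}\label{lem:segre}
Suppose that $\widetilde\alpha\in H^*(\Q_{d+1}\times C)$ and $\alpha\in H^*(\Q_d\times C)$ have the same pullback to $Z$. Then
$$\int_{\Q_{d+1}\times C}\widetilde\alpha\,s_{n+1-i}=
\begin{cases}
(-1)^{n+r-1}\displaystyle\int_{\Q_d\times C}\alpha&\text{if } i=1,\\[6pt]
0&\text{if } 2\le i\le r.
\end{cases}$$
\end{lemma}

\begin{proof}
Let $Y\to\Q_{d+1}\times C$ be the $\BP^{r-1}$-bundle of lines in $\widetilde\CE$, and put $x=c_1(\CO_Y(1))$. We claim that $Z$ is the zero scheme of the composition
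\begin{equation}\label{eq:section}
\CO_Y(-1)\to\widetilde\CE\to\CO^n.
\end{equation}
Indeed, a bundle $E\supset\widetilde E$ with $E/\widetilde E\cong\BC_z$ lies in $\widetilde E(z)$, and to give $E$ is to give the line $E/\widetilde E$ in the fiber $\widetilde E(z)|_z=\widetilde E|_z\otimes T_zC$. The inclusion $E\subset\CO^n_C(z)$ lands in $\CO_C^n$ exactly when this line maps to zero in $\CO_C^n(z)|_z$. The same holds for families over any base, with $z$ replaced by its graph and lines by line subbundles. This proves the claim, and shows that $\CL=\CO_Y(-1)\otimes T_C$ on $Z$.

The scheme $Y$ is Cohen--Macaulay of dimension $e+n+r$, while $\dim Z=e+r$. So \eqref{eq:section} is a regular section of $\CO_Y(1)^{\oplus n}$, and $[Z]=x^n\cap[Y]$ by \cite[Proposition 14.1]{fu}. Since $x^{r-1+m}$ pushes forward to $(-1)^ms_m$ on $\Q_{d+1}\times C$, we obtain
$$(-1)^{n+1-i}\int_{\Q_{d+1}\times C}\widetilde\alpha\,s_{n+1-i}=\int_Y\widetilde\alpha\,x^{n+r-i}=\int_Z\alpha\,x^{r-i}.$$
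On the fibers $\BP^{r-1}$ of $Z\to\Q_d\times C$, the class $-x$ is the hyperplane class. Thus $x^{r-i}$ pushes forward to $(-1)^{r-1}$ if $i=1$, and to zero if $i\geq 2$.
\end{proof}

\subsection{The contribution of one handle}\label{sec:handle}

\begin{proof}[Proof of Proposition \ref{prop:handle}]
Twisting by $\CO_C(-p)$ changes the classes \eqref{eq:kunneth} by multiples of $\eta$, so $\tau^*$ preserves the $a$ and $b$ classes. By \eqref{eq:degree}, the statement for $(d,A)$ follows from the statement for $(d+r,\,a_r^nA)$. We may therefore assume that $d$ is large.

On $\Q_{d+1}$, set
$$a(t)=1+\sum_{i=1}^r\widetilde a_i\,t^i,\qquad b(t)=\sum_{i=1}^r\widetilde b_i^{\,j}\,t^i.$$
Let $u_m$ and $v_m$ be the coefficients of $1$ and of $\delta_j$ in the K\"unneth decomposition of $s_m$. Inverting the Chern polynomial of $\widetilde\CE^\vee$ modulo $\eta$ gives
$$u(t)=\sum_m u_mt^m=\frac1{a(t)},\qquad v(t)=\sum_m v_mt^m=-\frac{b(t)}{a(t)^2}.$$
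Hence $a'(t)\,v(t)=b(t)\,u'(t)$. The coefficient of $t^n$ in this identity reads
$$\sum_{i=1}^r i\,\widetilde a_i\,v_{n+1-i}=\sum_{i=1}^r(n+1-i)\,\widetilde b_i^{\,j}\,u_{n+1-i}.$$
Multiply on the left by $\widetilde A\,\widetilde b_1^{\,j+g}$, where $\widetilde A$ is the polynomial $A$ evaluated on the classes of $\Q_{d+1}$, and integrate. As $v_m=\pi_*(\delta_{j+g}\,s_m)$ and $u_m=\pi_*(\eta\, s_m)$, the result is
\begin{multline}\label{eq:key}
\sum_{i=1}^r i\int_{\Q_{d+1}\times C}\Big(\widetilde A\,\widetilde b_1^{\,j+g}\,\widetilde a_i\,\delta_{j+g}\Big)\,s_{n+1-i}\\
=\sum_{i=1}^r(n+1-i)\int_{\Q_{d+1}\times C}\Big(\widetilde A\,\widetilde b_1^{\,j+g}\,\widetilde b_i^{\,j}\,\eta\Big)\,s_{n+1-i}.
\end{multline}

We pull back the classes in parentheses to $Z$, using \eqref{eq:compare1} and \eqref{eq:compare2}. The factor $\eta$ kills every correction term. The factor $\delta_{j+g}$ kills $\eta$ and every $\delta_k$ other than $\delta_j$, so it kills the corrections to $A$, which does not involve $\theta_j$. Thus on $Z$,
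\begin{align*}
\widetilde A\,\widetilde b_1^{\,j+g}\,\widetilde a_i\,\delta_{j+g}&=A\,(b_1^{j+g}-\delta_j)\,a_i\,\delta_{j+g},\\
\widetilde A\,\widetilde b_1^{\,j+g}\,\widetilde b_i^{\,j}\,\eta&=A\,b_1^{j+g}\,b_i^j\,\eta.
\end{align*}
The right sides come from $\Q_d\times C$, so Lemma \ref{lem:segre} applies to each term of \eqref{eq:key}. Only the terms with $i=1$ remain. Cancelling their common sign, we get
$$\int_{\Q_d\times C}A\,(b_1^{j+g}-\delta_j)\,a_1\,\delta_{j+g}=n\int_{\Q_d\times C}A\,b_1^{j+g}\,b_1^j\,\eta.$$
The left side is $-\int_{\Q_d}A\,a_1$, and the right side is $-n\int_{\Q_d}A\,\theta_j$.
\end{proof}

\subsection{The count for a complete intersection}\label{sec:ci}
Let $X_{\underline\ell}\subset G(r,n)$ be a general complete intersection of multidegree $\underline\ell=(\ell_1,\dots,\ell_h)$, with $d\ell_i>2g-2$ for all $i$. Its equations cut out $\quot_d(C,X_{\underline\ell})\subset \Q_d$ as the zero scheme of a section of $\BE_{\ell_1}\oplus\dots\oplus\BE_{\ell_h}$. Put
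$$N_i=d\ell_i-g+1,\qquad M=\sum_{i=1}^hN_i,\qquad L=\sum_{i=1}^h\ell_i.$$
Since $\theta_j^2=0$, we have $\prod_i(a_1-\ell_i\theta_j)=a_1^{h-1}(a_1-L\theta_j)$. Lemma \ref{lem:euler} then gives
$$c_{top}(\BE_{\ell_1}\oplus\dots\oplus\BE_{\ell_h})=\Big(\prod_{i=1}^h\ell_i^{N_i}\Big)\,a_1^{M-g}\prod_{j=1}^g(a_1-L\theta_j).$$
Applying Proposition \ref{prop:handle} once for each handle, as before, proves the general formula.

\begin{theorem}[{\cite[Theorem 3]{ms}}]
If $d\ell_i>2g-2$ for all $i$, then every monomial $P$ in $a_1,\dots,a_r$ of weighted degree $e-M$ satisfies
$$\int_{[\quot_d(C,X_{\underline\ell})]^{vir}}P=\Big(1-\frac Ln\Big)^g\,\prod_{i=1}^h\ell_i^{N_i}\int_{[\Q_d]^{vir}}a_1^M\,P.$$
\end{theorem}

\end{document}
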